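\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\newcommand{\EXPSPACE}{\textup{\textsf{EXPSPACE}}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ol}{\overline}
\newcommand{\calr}{\mathcal R}

\title{The complexity of solving equations in hyperbolic groups:\\
uniform and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the problem that Dahmani and Guirardel proved
decidable. Solving equations and inequations in a hyperbolic group, torsion
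allowed, is \PSPACE-complete when the group and a hyperbolicity constant are
part of the input. With quasi-isometrically embedded rational constraints, this
problem is \EXPSPACE-complete, and it is \PSPACE-complete for each fixed
non-elementary group. The algorithm compresses canonical representatives
constructed from visual metrics.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The equations problem and its cost}

To solve a system of equations and inequations in a group $G$ is to decide
whether finitely many conditions $w=1$ and $w\neq1$, in unknowns and constants,
can be met simultaneously. Makanin gave an algorithm for free groups \cite{Ma}.
Rips and Sela treated equations in torsion-free hyperbolic groups \cite{RS}, and
inequations were added later (see \cite{Da}). The main theorem of Dahmani and
Guirardel \cite[Theorem~1]{DG} provides a single algorithm for all hyperbolic
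groups. It reads a presentation along with the system, allows torsion, and
accepts quasi-isometrically embeddable rational constraints. It comes with no
complexity bound.

Plandowski's polynomial space algorithm for word equations \cite{Pl} and Je\.z's
recompression \cite{Je} have led to such bounds for free groups \cite{DGH,DJP}
and for virtually free groups \cite{DE}. For hyperbolic groups, the best
published bounds that we know are those of Ciobanu and Elder \cite{CE}. For a
\emph{fixed} group and constraints of \emph{bounded size}, they decide
solvability, and describe all solutions, in non-deterministic space
$O(n^2\log n)$ without torsion and $O(n^4\log n)$ in general.

We remove both restrictions. By a \emph{hyperbolic presentation} we mean a finite
presentation, with generating set $S$, together with an integer $\delta\ge1$
written in unary, such that every word $w$ representing $1$ has area at most
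$\delta|w|$ and geodesic triangles in the Cayley graph are $\delta$-thin. These
properties are promised, and the algorithm does not check them.

\begin{main}\label{A}
There is an algorithm, running in polynomial space, whose input is
\begin{itemize}
\item a hyperbolic presentation of a group $G$, which may have torsion,
\item a finite system of equations and inequations over $G$,
\end{itemize}
and which decides whether the system is solvable. The problem is \PSPACE-hard,
even for one conjugacy equation in a virtually free group.
\end{main}

Balls of radius $\delta$, and finite subgroups of $G$, may have exponentially
many elements. The algorithm is therefore unable to list them.

\subsection{Rational constraints}

A finite automaton over $S^{\pm1}$ is \emph{$\lambda$-embedded}, for an integer
$\lambda\ge1$, if every accepted word $w$ satisfies $|w|\le\lambda(|g|+1)$, where
$g\in G$ is the element it represents. The subsets $\calr\subset G$ defined by
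such automata are the quasi-isometrically embeddable rational subsets of
\cite{DG}. A \emph{constraint} is a condition $x\in\calr$ or $x\notin\calr$.
Ciobanu and Elder point out that their space bound is lost when the automata
have arbitrary size, and leave open whether a polynomial bound holds
\cite[Introduction]{CE}.

\begin{main}\label{B}
Add to the input of Theorem~\ref{A} an integer $\lambda$ and constraints given by
$\lambda$-embedded automata. For inputs of length $n$, solvability can be decided
in space
\[(\lambda n)^{O(\delta\log(2|S|+1))},\]
with an absolute implied constant. Moreover:
\begin{enumerate}
\item for a fixed hyperbolic group and $\lambda$ in unary, the problem is in
\PSPACE, and it is \PSPACE-complete if the group is non-elementary;
\item when the group is part of the input, the problem is \EXPSPACE-complete,
whether $\lambda$ is written in unary or in binary.
\end{enumerate}
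\end{main}

When $\delta$ and $\lambda$ are not supplied, they can be found by a terminating
search (see \cite{Pas} and \cite[Section~9]{DG}). So Theorem~\ref{B} contains
\cite[Theorem~1]{DG}. Our proof uses no previous algorithm for equations in free
or virtually free groups.

We do not settle the exact complexity when the group and the constraints are
both fixed. That case includes word equations, whose membership in \textsf{NP} is
a well-known question. We also deal with solvability only, and not with the
description of all solutions.

\subsection{Canonical representatives}

Given $m$ triangles in $G$, Rips and Sela choose representatives of their sides
which coincide outside a central region of size $O(m)$, the constant depending
on $G$. A bound independent of $m$ is known for residually finite groups
\cite{PSZ}. What we need is polynomial dependence on $\delta$, and we obtain the
bound $O(\delta\log m+\delta^2\log(2|S|+1))$ for all hyperbolic groups.

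Our cylinder between $x$ and $y$ is the set of points from which the visual
distance between $x$ and $y$ is at least $t$. By the triangle inequality, this
distance is exponentially insensitive to a remote change of $y$, in the manner of
Mineyev's averages \cite{Mi}. A suitable threshold $t$ then works for all $m$
triangles. We slice cylinders as in \cite{RS}, and we use the slices themselves
as vertices, which is how \cite{DG} deals with torsion.

\subsection{Overview of the main algorithm}

As in \cite{Pl}, the algorithm guesses a long sequence of small objects. Ours are
sentences of the form ``for all letters there exist variables satisfying these
equations in $G$''. Each implies the previous one, the first implies solvability,
and the last is visibly true.

A solution gives such a sequence by recompression of its canonical paths. The
random choice that keeps sentences small is Je\.z's \cite{Je}; see \cite{DJP,DE}
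for involutions and twisting. Here a letter stands for an orbit of subpaths. We
retain only generators of its finite symmetry group, its directions at both ends,
and Boolean matrices for the constraints.

\subsection{Organisation of the paper}

Section~\ref{s:prelim} converts inequations and constraints into local data.
Section~\ref{s:can} constructs canonical paths and Section~\ref{s:comp}
compresses them. Section~\ref{s:sent} defines sentences and certificates, and
Sections \ref{s:ind} and \ref{s:bul} extract them from a solution. The upper
bounds are proved in Section~\ref{s:end}. Section~\ref{s:low}, on lower bounds,
is independent of the others.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}

Let $n\ge2$ be the length of the input. Put $N=n$ if there are no constraints,
and $N=(\lambda n)^{\delta\log_2(2|S|+1)}$ otherwise, assuming $S\neq\emptyset$.
Constants in $O(\cdot)$ are absolute, and \emph{polynomial} means $N^{O(1)}$. Put
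\[D=400\delta,\qquad M=(2|S|+1)^{51\delta}.\]
A non-empty subset of $G$ of diameter at most $51\delta$ has at most $M$
elements, and so has its stabiliser. Note that $\log M$ is polynomial.

Thinness means that points of a triangle with the same image in the comparison
tripod are at distance at most $\delta$. It implies the following inequality for
Gromov products:
\begin{equation}\label{e:four}
(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta .
\end{equation}
When a geodesic $[x,y]$ is understood, put $\tau(v)=d(x,v)-(x|y)_v=(v|y)_x$. This
function is $1$-Lipschitz, and $v$ is within $(x|y)_v+\delta$ of the point of
$[x,y]$ with coordinate $\tau(v)$.

A trivial word of polynomial length has a van Kampen diagram of polynomial size.
By exhaustive search, we can therefore compare elements of polynomial length, and
compute their lengths, in polynomial space.

After adding unknowns, we may assume that the system consists of $m=O(n)$
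equations $x_1x_2x_3=1$, where the $x_j$ are unknowns or their inverses, and of
\emph{unary conditions} $x=s$ (with $s\in S\cup\{1\}$), $x\ne1$, $x\in\calr$,
$x\notin\calr$. We may also assume that $m\geq1$ and that each unknown occurs in
one of the $m$ equations.

\subsection{Chains}

\begin{dfn}
A \emph{chain} is a sequence $v_0,\dots,v_k$ in $G$, with $k\ge1$, such that
$D/2\le d(v_{j-1},v_j)\le3D$ and $(v_{j-1}|v_{j+1})_{v_j}\le50\delta$ for all
relevant $j$.
\end{dfn}

\begin{lem}\label{l:chain}
For a chain from $x$ to $y$, we have $x\neq y$ and $(x|y)_{v_j}\le52\delta$, and
$\tau(v_j)$ increases with $j$.
\end{lem}

\begin{proof}
We claim that $(x|v_{j+1})_{v_j}\le51\delta$. This is clear for $j=0$. If it
holds for $j-1$, then
$(x|v_{j-1})_{v_j}=d(v_{j-1},v_j)-(x|v_j)_{v_{j-1}}\ge149\delta$, and
\eqref{e:four} gives the claim for $j$. Hence $d(x,v_j)$ increases by at least
$98\delta$ at each step. By symmetry $(y|v_{j+1})_{v_j}\ge149\delta$, so
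$(x|y)_{v_j}\le52\delta$ by \eqref{e:four}. The last assertion follows.
\end{proof}

\subsection{Constraints as matrices}

Delete from the automata the states lying on no accepting path, and let $Q$ be
the disjoint union of the remaining states. If a word $w$ labels any path of an
automaton and represents $g$, then
\begin{equation}\label{e:qi}
|w|\le\lambda(|g|+2|Q|).
\end{equation}
The next lemma is the logarithmic half of the Morse lemma (compare \cite{Sh}).

\begin{lem}\label{l:morse}
There is $K_0=O(\delta\log(\lambda n))$ with the following property. If an edge
path $\gamma$ in the Cayley graph is labelled by a path of an automaton, every
point of a geodesic joining its ends is within $K_0$ of a vertex of $\gamma$.
\end{lem}

\begin{proof}
Let $p$ be a vertex of the geodesic at maximal distance $k$ from $\gamma$. Take
the points $a,b$ of the geodesic at distance $2k$ on either side of $p$, or its
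ends if these are closer. Join $a$ and $b$ to nearest points of $\gamma$, and
join these along $\gamma$. By \eqref{e:qi}, this gives a path from $a$ to $b$ of
length at most $\lambda(8k+2|Q|)$, at distance at least $k$ from $p$. By
\cite[III.H.1.6], a geodesic lies within $\delta\log_2 l+1$ of any path of length
$l\geq1$ with the same ends. So $k\le\delta\log_2(\lambda(8k+2|Q|))+1$, and the
lemma follows since $\delta,|Q|\le n$.
\end{proof}

Put $K=K_0+55\delta$. For $|g|\le3D$, let $A(g)$ be the Boolean matrix indexed by
$B(1,K)\times Q$ whose entry at $((f,q),(f',q'))$ is $1$ when some path from $q$
to $q'$ represents $f^{-1}gf'$. It has polynomial size, and by \eqref{e:qi} it
can be computed in polynomial space. The \emph{weight} of a chain with steps
$g_j=v_{j-1}^{-1}v_j$ is the pair
\[\bigl(A(g_1)\cdots A(g_k),\ A(g_k^{-1})\cdots A(g_1^{-1})\bigr).\]
The weight of a reverse or a concatenation of chains can be computed from the
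weights of these chains. Without constraints, weights carry no information.

\begin{lem}\label{l:weight}
Let $1=v_0,\dots,v_k=x$ be a chain. Then $x\in\calr$ if and only if
$A(g_1)\cdots A(g_k)$ has entry $1$ at $((1,q),(1,q'))$ for some initial state
$q$ and accepting state $q'$ of the automaton for $\calr$.
\end{lem}

\begin{proof}
Such an entry gives an accepted word representing $x$. Conversely, let $\gamma$
be an accepted edge path from $1$ to $x$. By Lemma~\ref{l:chain} there are points
$p_j$, in order on $[1,x]$, with $d(p_j,v_j)\le53\delta$. Let $t_j$ be the first
integer time at which $\gamma$ is within $K_0+\delta$ of some point
$p\in[p_j,x]$. These times are non-decreasing.

We claim that $d(\gamma(t_j),p_j)\le K_0+2\delta$. The point $p_j$ is within
$\delta$ of $[p,\gamma(t_j)]$ or of $[1,\gamma(t_j)]$. In the first case the
claim is clear. In the second, Lemma~\ref{l:morse} shows that $\gamma$ comes
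within $K_0+\delta$ of $p_j$ at a time at most $t_j$, hence at time $t_j$. Now
cut $\gamma$ at the times $t_1,\dots,t_{k-1}$.
\end{proof}

\section{Canonical paths}\label{s:can}

\begin{dfn}
From now on, a \emph{path} is a finite non-empty sequence of non-empty subsets of
$G$, its \emph{terms}, such that each term and each union of two consecutive
terms has diameter at most $51\delta$. The \emph{diameter} of a path is that of
the union of its terms. A path is \emph{straight} if no point lies in more than
three terms, and
\begin{equation}\label{e:str}
d(u,w)\ge d(u,v)+d(v,w)-100\delta
\end{equation}
whenever $u,v,w$ are \emph{met in order}, that is, lie in terms of non-decreasing
indices.
\end{dfn}

The group acts on paths. We write $\ol P$ for the reverse of $P$, and we
concatenate paths by identifying the last term of one with the first term of the
next.

\begin{thm}\label{t:can}
Given $m$ triples of points of $G$, put $R=2\delta\lceil\log_2(100m\delta M)\rceil$.
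There are straight paths $P(x,y)$ from $\{x\}$ to $\{y\}$, for $x,y\in G$, such
that $P(gx,gy)=gP(x,y)$ and $P(y,x)=\ol{P(x,y)}$, and such that for each given
triple $(p_1,p_2,p_3)$ we can write
\[P(p_j,p_{j+1})=L_j\,C_j\,\ol{L_{j+1}}\qquad(j\bmod3),\]
where $C_j$ has diameter at most $2R+300\delta$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Cylinders}

Put $q_v(x,y)=2^{-(x|y)_v/(2\delta)}$. Let $\rho_v(x,y)$ be the infimum of
$\sum_{i=1}^kq_v(a_{i-1},a_i)$ over all sequences $x=a_0,\dots,a_k=y$ with
$k\ge1$. This is the usual construction of a visual metric
\cite[Chapter~7]{GH}. It is symmetric and equivariant, it satisfies the triangle
inequality, and
\[q_v/2\le\rho_v\le q_v .\]
To see the first inequality, let $\sigma$ be the sum along a sequence. Remove a
step so that each of the two remaining parts has sum at most $\sigma/2$. By
induction, $x$ and $y$ are joined by at most three steps with $q_v\le\sigma$, and
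two applications of \eqref{e:four} give $q_v(x,y)\le2\sigma$.

For $t\in[1/4,1/2]$, define
\[\Cyl_t(x,y)=\{v\in G:\rho_v(x,y)\ge t\}.\]
This set contains the vertices of $[x,y]$, and its points satisfy
$(x|y)_v\le4\delta$. Any two points with the latter property satisfy
\begin{equation}\label{e:cyl}
d(u,v)\le|\tau(u)-\tau(v)|+10\delta,\qquad 0\le d(x,v)-\tau(v)\le4\delta .
\end{equation}

\begin{lem}\label{l:t}
There is $t\in[1/4,1/2]$ such that, for every ordering $(x,y,z)$ of each given
triple, $\Cyl_t(x,y)$ and $\Cyl_t(x,z)$ agree on the ball $B(x,(y|z)_x-R)$.
\end{lem}

\begin{proof}
If $v$ lies in just one of the two cylinders, then $t$ lies between $\rho_v(x,y)$
and $\rho_v(x,z)$. This interval has length at most
\[\rho_v(y,z)\le2^{-((y|z)_x-d(x,v))/(2\delta)} .\]
Only points with $(x|y)_v\le4\delta$ or $(x|z)_v\le4\delta$ matter. By
\eqref{e:cyl} there are at most $2M$ of them at each distance from $x$. Summing
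over the $3m$ corners, the excluded values of $t$ have measure at most
\[6mM\sum_{j\ge0}2^{-(R+j)/(2\delta)}\le24\,m\delta M\,2^{-R/(2\delta)}<1/4 .\qedhere\]
\end{proof}

\subsection{Slices}

Fix this $t$ and let $C=\Cyl_t(x,y)$. For $u,v\in C$, write $u\prec v$ if
$d(u,v)>20\delta$ and $\tau(u)<\tau(v)$. By \eqref{e:cyl}, the last inequality
can be replaced by $d(x,u)<d(x,v)$. Put
\[h(v)=\#\{u:u\prec v\}-\#\{u:v\prec u\}.\]
If $\tau(v)>\tau(u)+20\delta$, then $u\prec v$, while $w\prec u$ implies
$w\prec v$, and $v\prec w$ implies $u\prec w$. Thus
\begin{equation}\label{e:h}
\tau(v)>\tau(u)+20\delta\quad\Longrightarrow\quad h(v)>h(u).
\end{equation}
Let $P(x,y)$ consist of $\{x\}$, then the non-empty level sets of $h$ in
increasing order, then $\{y\}$. This is equivariant, and exchanging $x$ and $y$
changes the sign of $h$.

Every integer in $[0,d(x,y)]$ is a value of $\tau$ on $C$. So by \eqref{e:h},
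$\tau$ varies by at most $40\delta+1$ on two consecutive terms, and $P(x,y)$ is a
path by \eqref{e:cyl}. If $u,v$ are met in order, then
$\tau(v)-\tau(u)\ge-20\delta$, so $d(u,v)\le\tau(v)-\tau(u)+50\delta$. Since
$\tau$ is $1$-Lipschitz, \eqref{e:str} follows, and the path is straight.

Consider a given triple, and put $s_j=(p_{j-1}|p_{j+1})_{p_j}-R$. If
$s_j<44\delta$, take $v_j=p_j$ and $L_j=(\{p_j\})$. Otherwise let $v_j$ be the
vertex of $[p_j,p_{j+1}]$ at distance $\lfloor s_j\rfloor-44\delta$ from $p_j$.
In either cylinder $C$ issuing from $p_j$, a point $v$ with $h(v)\le h(v_j)$ lies
in $B(p_j,s_j-20\delta)$, by \eqref{e:cyl} and \eqref{e:h}. On that ball,
\[h(v)+\#C=2\,\#\{u:u\prec v\}+\#\{u\in C:d(u,v)\le20\delta\}\]
depends only on $C\cap B(p_j,s_j)$. By Lemma~\ref{l:t}, the two paths issuing
from $p_j$ agree up to the level set containing $v_j$. Let $L_j$ be this common
part.

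Since $s_j+s_{j+1}=d(p_j,p_{j+1})-2R$, \eqref{e:h} shows that $L_j$ ends before
$\ol{L_{j+1}}$ begins. This defines $C_j$. By thinness,
$d(v_j,v_{j+1})\le2R+91\delta$, so $C_j$ has diameter at most $2R+291\delta$ by
\eqref{e:str}. This proves Theorem~\ref{t:can}. \qed

\section{Compression}\label{s:comp}

A \emph{block of level $0$} is a path with two terms. A \emph{block of level
$i+1$} is a non-empty concatenation of blocks of level $i$. A block remembers
this decomposition, and equalities between blocks respect it. A \emph{divided
path} is a concatenation $B_1\cdots B_k$ of blocks of one level, or a single term
if $k=0$. Its $k+1$ junctions, ends included, are its \emph{cuts}.

\subsection{Periodic paths}

A divided path with at least three blocks is \emph{periodic} if it has a
\emph{shift}: an element $g\in G$ with $gB_j=B_{j+2}$ for $1\le j\le k-2$.
Iterating $g$ extends it to a bi-infinite path, its \emph{line}. The \emph{fixer}
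of a path is the group of elements preserving each of its terms. It has order at
most $M$. Put $r=2\lfloor\log_2M\rfloor+4$.

\begin{lem}\label{l:per}
Let $g$ be a shift of a periodic path, and let $H$ be the fixer of its line.
\begin{enumerate}
\item The shifts of any subpath with at least $r$ blocks are the elements of
$gH$. They all define the same line, and they have the same $e$-th power whenever
$|H|\,|\Aut H|$ divides $e$.
\item If two periodic subpaths of a divided path share at least $r$ blocks, their
union is periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_k$ be the fixer of the $2k$ blocks following a given cut of the line. Then
$H_{k+1}=H_k\cap gH_kg^{-1}$. For some $k\le\log_2M+1$ we have $H_{k+1}=H_k$.
Then $g$ normalises $H_k$, so $H_k=H$. Thus any $r-2$ consecutive blocks have
fixer $H$, and the assertions on shifts and lines follow. For $c\in H$ and
$a=|\Aut H|$, the element $g^a$ centralises $H$ and $(gc)^a\in g^aH$. Hence
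$(gc)^{a|H|}=g^{a|H|}$.

In (2), the two subpaths have the same shifts as their intersection, by (1).
\end{proof}

\subsection{Stages}

Fix a solution of the system. To each equation $x_1x_2x_3=1$, associate the
triple $(p_1,p_2,p_3)=(1,x_1,x_1x_2)$, and apply Theorem~\ref{t:can}. Call the
$3m$ paths $P(p_j,p_{j+1})$ the \emph{sides}.

A \emph{stage} of level $i$ consists of a finite family of divided paths of level
$i$, called \emph{variable paths}, a division of each side into blocks of level
$i$, and two \emph{readings} of each side. A reading factorises the divided side
into single blocks, called \emph{explicit}, and \emph{occurrences} $gY$ or
$g\ol Y$ of variable paths $Y$. The element $g$ and the direction are part of the
data of an occurrence.

At stage $0$, the variable paths are the $P(1,x)$, for the unknowns $x$, and all
the $L_j$ and $C_j$. A side is read once as an occurrence of some $P(1,x)$, and
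once as $L_jC_j\ol{L_{j+1}}$. There are no explicit blocks.

Call a divided path \emph{simple} if it is periodic or has at most three blocks.

\begin{prop}\label{p:stages}
There is a finite sequence of stages, starting with stage $0$ and ending with a
stage without variable paths, with the following properties.
\begin{enumerate}
\item Each stage has $O(n)$ occurrences and $O(rn)$ explicit blocks.
\item Each block of stage $i+1$ is a simple concatenation of blocks of stage $i$.
\item Each variable path $Y$ of stage $i$ either is discarded, or contains one
variable path $Y'$ of stage $i+1$, whose occurrences are induced by those of $Y$.
The rest of $Y$ consists of $O(r)$ blocks and at most two simple subpaths, its
\emph{cores}. In every occurrence, each core lies in one explicit block of stage
$i+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass from one stage to the next by erasing cuts. The \emph{window} of a cut is
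formed by the $r$ blocks on each side, if they exist. The \emph{colour} of the
cut is the class of its window under translation and reversal. A cut is
\emph{periodic} if its window is, and \emph{deep} if it has $r+2$ blocks on each
side.

If three consecutive cuts have the same colour, the middle one is periodic.
Indeed, two of the three windows are translates of each other without reversal,
and the translating element or its square is a shift of the middle window.

Mark each colour independently with probability $1/2$. Erase a deep cut $j$ if
\begin{itemize}
\item[(a)] it is periodic, or
\item[(b)] none of $j-1,j,j+1$ is periodic, and $j$ belongs to a maximal interval
of marked cuts having at most two elements.
\end{itemize}
This rule is invariant under translation and reversal, and depends only on the
$r+2$ blocks on each side of $j$. Cuts of types (a) and (b) are never adjacent.
So the new blocks are simple, by Lemma~\ref{l:per}(2).

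A deep cut of a variable path $Y$ has the same fate in every occurrence. If some
deep cut survives, let $Y'$ run from the first surviving deep cut to the last.
Otherwise discard $Y$. The cores are the parts of $Y$ outside $Y'$ and between
its first and last deep cuts. This gives (3). Since $Y'$ has fewer blocks than
$Y$, the process terminates.

Among three consecutive deep cuts, one is erased with probability at least $1/8$.
This is clear if one of them is periodic. If none is, the maximal interval of
constant colour containing the middle cut has at most two elements. With
probability at least $1/8$, its colour is marked and the adjacent colours are
not.

Suppose there are $z$ explicit blocks. In each occurrence of $Y$, only $O(r)$
cuts survive outside the interior of $Y'$. The cuts outside all occurrences
number at most $z+O(n)$ and form $O(n)$ intervals, and all but $O(rn)$ of them
are deep. The expected number of new explicit blocks is therefore at most
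$\frac{23}{24}z+O(rn)$. Choosing at each stage a marking that achieves this bound
gives (1).
\end{proof}

\section{Algorithms on sentences}\label{s:sent}

This section does not refer to a solution. Put $\ell=2R+100D$, which is
polynomial. An element of $G$ is \emph{short} if its length is at most $10\ell$.

\subsection{Specifications and sentences}

A \emph{specification} of a symbol $a$, which ranges over $G$, contains one
\emph{main condition}. This is either
\begin{itemize}
\item a \emph{value condition}: $a=g$, where $g$ is short; or
\item a \emph{chain condition}: there is a chain of a given weight whose first
two points are $u_1,u_2$ and whose last two are $aw_1,aw_2$, where the $u_j$ and
$w_j$ are given short elements.
\end{itemize}
It may also list \emph{symmetries} $a=ka^{\pm1}k'$, with $k,k'$ short. We regard
a symmetry as a substitution fixing $a$, so that symmetries can be formally
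composed and inverted.

\begin{dfn}
A \emph{sentence} consists of finitely many specified symbols, divided into
\emph{letters} and \emph{variables}, and of equations between words in the
symbols, their inverses and short constants. Variables have no listed symmetries.
The sentence is \emph{true} if, for all values of the letters meeting their
specifications, there are values of the variables meeting theirs and satisfying
the equations in $G$.
\end{dfn}

\subsection{Three tests}

The following tests are non-deterministic and run in polynomial space on data of
polynomial size. Words may be given as products of powers with binary exponents,
since they are only read from left to right.

\paragraph{Test 1: two words are equal.}
Read the words in parallel, storing a short element $h$ such that the prefix read
in the first equals the prefix read in the second times $h$. Constants are
absorbed into $h$. Symbols are read in pairs $a^{\epsilon},a^{\epsilon'}$. For
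such a pair, guess the next value $h'$, and derive $ha^{\epsilon}=a^{\epsilon'}h'$
by composing listed symmetries of $a$ and their inverses one at a time, keeping
all coefficients short. Accept if $h=1$ at the end.

\paragraph{Test 2: a word satisfies a main condition.}
For a value condition, require all symbols of the word to have value conditions,
and multiply out, keeping the partial products short.

For a chain condition, build a chain while reading the word. Store only its
weight, its first two points, and its last two points relative to the prefix
read. These four elements must be short. At any time one may append a guessed
step. A constant, or a symbol with a value condition, just changes the relative
coordinates. A symbol with a chain condition requires appending the translate of
the chain that it promises, reversed for an inverse symbol. At each junction,
check that the ends agree and that the Gromov product is at most $50\delta$.
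Accept if the stored data are the required ones at the end.

\paragraph{Test 3: a specification can be met.}
If it has a value condition, check the symmetries directly. Otherwise guess short
$s,s'$ and a specification of a new symbol $a'$, whose symmetries are those
obtained by substituting $a=sa's'$. Check by Test 2 that $sa's'$ satisfies the
main condition of $a$. Then forget $a$ and continue with $a'$.

\medskip
These tests are sound. If Test 1 or Test 2 accepts, its assertion holds for all
values of the symbols meeting their specifications. If Test 3 accepts, some
element of $G$ meets the specification.

\subsection{Certificates}

\begin{dfn}\label{d:cert}
A \emph{certificate} for $E'\Rightarrow E$ consists of specified \emph{auxiliary
letters}, a word $\beta(b)$ for each letter $b$ of $E'$, and a word $\alpha(y)$
for each variable $y$ of $E$. These words use short constants, auxiliary letters
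and letters of $E$. The $\alpha(y)$ may also use variables of $E'$. We require
that:
\begin{enumerate}
\item the auxiliary letters pass Test 3;
\item $\alpha(y)$ and $\beta(b)$ pass Test 2 for the main conditions of $y$
and $b$;
\item for each listed symmetry $b=kb^{\pm1}k'$, the pair $\beta(b)$,
$k\beta(b)^{\pm1}k'$ passes Test 1;
\item for each equation $U=V$ of $E$, there is an equation $U'=V'$ of $E'$ such
that the pairs $\alpha(U),\beta(U')$ and $\alpha(V),\beta(V')$ pass Test 1.
\end{enumerate}
\end{dfn}

\begin{lem}\label{l:sound}
If $E'$ is true and $E'\Rightarrow E$ has a certificate, then $E$ is true.
\end{lem}

\begin{proof}
Take values of the letters of $E$ meeting their specifications, and use (1) to
choose such values for the auxiliary letters. By (2) and (3), the elements
$\beta(b)$ are admissible values of the letters of $E'$. Choose values of its
variables that satisfy $E'$. By (2) and (4), the elements $\alpha(y)$ satisfy
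$E$.
\end{proof}

\section{Sentences induced by a solution}\label{s:ind}

We return to the stages of Proposition~\ref{p:stages}. All paths considered in
this section are straight. Call a path \emph{small} if its diameter is at most
$\ell$, and \emph{large} otherwise.

\subsection{Trails}

\begin{dfn}
A \emph{trail} of a path $P$ is a chain $v_0,\dots,v_k$ met in order by $P$ such
that $v_0$ is within $3D$ of the first term, and at distance at least $D$ from
some point met before it. We require the symmetric conditions for $v_k$.
\end{dfn}

\begin{lem}\label{l:trail}
Let a large straight path $P$ be factorised into subpaths, with a trail given on
each large factor. Then $P$ has a trail containing each of these as a consecutive
part.
\end{lem}

\begin{proof}
By \eqref{e:str}, points met in order always satisfy the condition on Gromov
products.

If $u,v$ are met in order and $d(u,v)>3D$, we can insert points between them so
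that all gaps lie in $[D,3D]$. Indeed, take the first term after that of $u$
containing a point $w$ with $d(u,w)\ge D$. Then $d(u,w)\le D+51\delta$, so
$d(w,v)\ge D$, and we repeat.

List the points of the given trails in order. By \eqref{e:str} and the end
conditions, the gap between two successive trails is at least
$D-100\delta\ge D/2$. If no factor is large, start instead with one point farther
than $3D$ from both end terms, which exists since $\ell\ge100D$. Fill in all gaps
exceeding $3D$. If the first point is farther than $3D$ from the first term,
insert points between it and a point of that term. Do the same at the other end.
\end{proof}

\subsection{Spellings}

At each stage, choose a representative of each class of blocks under translation
and reversal, and name it by a letter. Name each variable path by a variable. For
each named path $X$, choose \emph{base points} $o,o'$ in its first and last
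terms. Its \emph{value} is $o^{-1}o'$. A side has its two ends as base points.

Consider a path with base points, factorised into pieces presented as $gX$ or
$g\ol X$, with $X$ named. Its \emph{spelling} is the word
\[k_0\,a_1^{\pm1}\,k_1\cdots a_p^{\pm1}\,k_p ,\]
where $a_j$ names the $j$-th piece and the sign gives its direction. The constant
$k_j$ is $u^{-1}v$, where $u,v$ are the two base points that meet at the $j$-th
junction. They lie in one term, so $k_j$ is short.

For a letter $b$ of stage $i+1$, let $\beta(b)$ spell its block in blocks of
stage $i$. For a variable $y$ of stage $i$, let $\alpha(y)$ spell its path $Y$ in
blocks of stage $i$ and the path $Y'$, if there is one. When spelling a periodic
block or core with shift $g$, present its $(j+2)$-th piece as the $g$-translate
of its $j$-th piece. If there are $k$ pieces, all but the last one or two are
then spelled by a power
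\begin{equation}\label{e:pow}
w^{\mu},\qquad \mu=\lfloor(k-1)/2\rfloor,
\end{equation}
where $w$ contains two letters.

We now specify the symbols. A small path gets the value condition given by its
value. A large path gets the chain condition given by a trail, translated by
$o^{-1}$. Using Lemma~\ref{l:trail}, we choose this trail to contain the trails
of the large pieces in $\beta(b)$ or $\alpha(y)$. This is an increasing induction
on the stage for letters, whose blocks are small at stage $0$, and a decreasing
induction for variables.

For a letter $a$ naming $X$, let $\Gamma_X\le G\times\{\pm1\}$ consist of the
pairs $(g,1)$ with $gX=X$ and the pairs $(g,-1)$ with $gX=\ol X$. Write
$a=o^{-1}zo'$. The substitutions $z\mapsto gz^{\pm1}g^{-1}$ fix $z=1$, and they
compose according to the law of $\Gamma_X$. In terms of $a$ they read
\[a\mapsto(o^{-1}go)\,a\,(o'^{-1}g^{-1}o'),\qquad
  a\mapsto(o^{-1}go')\,a^{-1}(o^{-1}g^{-1}o'),\]
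so their coefficients are short. Since $|\Gamma_X|\le2M$, at most $\log_2(2M)$ of
them generate. We list such generators as the symmetries of $a$.

Let $E_i$ be the sentence that equates, for each side, the spellings of its two
readings at stage $i$. It involves only the symbols appearing in these spellings.
By Proposition~\ref{p:stages}(1), it has polynomial size.

\begin{lem}\label{l:spell}
Two spellings of a path, with the same base points and the same pieces, pass
Test 1, provided that variable paths are presented identically in both.
\end{lem}

\begin{proof}
The stored element always joins two points of one term. Two presentations of a
block differ by an element of $\Gamma_X$, and the relation needed by the test is
the symmetry attached to that element.
\end{proof}

This proof does not use straightness of the path.

\begin{lem}\label{l:cert}
The words $\alpha(y)$ and $\beta(b)$, for the variables $y$ of $E_i$ and the
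letters $b$ of $E_{i+1}$, form a certificate for $E_{i+1}\Rightarrow E_i$. It has
polynomial size apart from the $O(rn)$ exponents \eqref{e:pow}.
\end{lem}

\begin{proof}
The auxiliary letters are the letters of stage $i$ that are used but do not
appear in $E_i$. The size bound follows from Proposition~\ref{p:stages}.
Conditions (3) and (4) of Definition~\ref{d:cert} follow from
Lemma~\ref{l:spell}.

Condition (2) is clear for a small path. For a large path, Test 2 follows the
chosen trail. Its points outside the trails of the pieces lie in small pieces or,
by \eqref{e:str}, within $4D$ of an end term of a large piece. Append them just
before or just after reading that piece. All stored elements are then short.

For (1), consider a large block $X$ and choose a point in each term, including
its base points. Test 3 removes the first and last terms repeatedly, the chosen
points serving as base points, until the remaining subpath is small. This subpath
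is invariant under $\Gamma_X$, so the symmetries stay short. While it is large,
\eqref{e:str} shows that it contains at least two points of the trail of $X$, the
extreme ones being within $4D$ of its end terms. That part of the trail provides
its chain condition.
\end{proof}

\section{Bulitko's Lemma: bounding the exponents}\label{s:bul}

The exponents \eqref{e:pow} may be arbitrarily large. Following Bulitko's idea
\cite{Bu}, in the form used in \cite{DGH,Je}, we replace them by a small solution
of a linear system. Only the certificate changes, and the sentences stay the
same.

\begin{lem}\label{l:walk}
Suppose that a directed graph with at most $Z$ vertices has a walk of length
$\mu\ge Z$ from $u$ to $v$. There is $1\le d\le Z$ such that it has a walk from
$u$ to $v$ of every length $\mu'\ge2Z^2$ with $\mu'\equiv\mu\pmod d$.
\end{lem}

\begin{proof}
The walk visits a vertex lying on a closed walk of length $d\le Z$. Shorten the
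parts before and after this vertex to less than $Zd$ edges each, keeping their
lengths modulo $d$. Then insert copies of the closed walk.
\end{proof}

\begin{prop}\label{p:small}
There is a certificate for $E_{i+1}\Rightarrow E_i$ of polynomial size.
\end{prop}

\begin{proof}
\emph{Choosing new exponents.} Start from Lemma~\ref{l:cert}. Let $Z=2^{N^{O(1)}}$
bound the number of values of the data stored by Test 2, and put
\[T=2Z^2+3|B(1,\ell)|+r .\]
Call an exponent \emph{high} if it is at least $T$. A small path has fewer than
$T$ terms. So a high power $w^\mu$ occurs only in a word tested for a chain
condition.

Fix an accepting run of that test. While reading $w^\mu$, it traces a walk of
length $\mu$ in the graph whose edges are the possible changes of stored data
across one copy of $w$. Lemma~\ref{l:walk} gives an integer $d$. Let $\nu$ be the
product, over all high exponents, of the numbers $d\,|H|\,|\Aut H|$, with $H$ as
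in Lemma~\ref{l:per}. Since $|\Aut H|\le M^{\log_2M}$, both $\log\nu$ and
$\log T$ are polynomial.

Write $\mu_b$ for the exponent in $\beta(b)$ and $\mu_\Pi$ for that of a core
$\Pi$, taking $0$ in the non-periodic cases. We seek integers $\mu'$ such that
\begin{itemize}
\item $\mu'=\mu$ if $\mu$ is not high;
\item $\mu'\ge T$ and $\mu'\equiv\mu\pmod\nu$ if $\mu$ is high;
\item for each explicit block $B$ of stage $i+1$, with letter $b$,
\begin{equation}\label{e:lin}
\mu'_b-\sum_{\Pi}\mu'_\Pi=\mu_b-\sum_\Pi\mu_\Pi ,
\end{equation}
where the sums are over the cores occurring in $B$ in the reading concerned.
\end{itemize}
The block $B$ consists of these cores and $O(rn)$ other blocks of stage $i$, so
the right side of \eqref{e:lin} is $O(rn)$. We thus have an integer linear
programme of polynomial size, which is solved by $\mu'=\mu$. A solvable integer
linear programme has a solution whose binary length is polynomial in its size
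\cite{Pap}. Use such a solution as the new exponents.

\medskip
\emph{Checking the certificate.} Condition (1) of Definition~\ref{d:cert} is
unaffected, and (2) still holds by Lemma~\ref{l:walk}.

For (3) and (4), consider the effect of replacing $w^\mu$ by $w^{\mu+e}$ in a
spelling. The new word spells a \emph{stretched} path: the periodic subpath gains
$2e$ blocks along its line (or loses blocks if $e<0$), and everything after it,
including the last base point, is translated by $g^e$. Here $g$ is the shift of
the subpath in the direction of reading. The same description holds for an
inverted word, because translating a whole path does not change its spelling.

Let $B$ be a periodic block of stage $i+1$, and stretch one of its subpaths with
a high exponent, by a multiple $e$ of $\nu$. By Lemma~\ref{l:per}(1), neither the
line nor $g^e$ depends on the subpath or on its shift. Hence the result of
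several such stretchings within $B$ depends only on the sum of the numbers $e$.

Each pair of words in (3) or (4) originally spells a common path. In each block
of stage $i+1$, the two words undergo the same total stretching. This is clear
for (3), and it is \eqref{e:lin} for (4). So they still spell a common path, with
the same base points and identically presented variable paths.
Lemma~\ref{l:spell} concludes.
\end{proof}

\section{Endgame}\label{s:end}

Call a sentence \emph{initial} if it has the following form. It has no letters.
Its variables are the unknowns, together with six new variables $l_j,c_j$ for
each equation $x_1x_2x_3=1$. Its equations are
\[x_j=l_j\,c_j\,l_{j+1}^{-1}\qquad(j\bmod3).\]
The $c_j$ have value conditions, with $c_1c_2c_3=1$. Finally, for each unknown
$x$, one of the following holds.
\begin{itemize}
\item It has a value condition, and this value satisfies its unary conditions.
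\item It has a chain condition, and the promised chain remains a chain when $1$
is added at the start and $x$ at the end. There is no unary condition $x=s$, and
the weight of the extended chain gives the required answer to each constraint in
Lemma~\ref{l:weight}.
\end{itemize}
All this can be checked from the specifications in polynomial space. By Lemmas
\ref{l:chain} and \ref{l:weight}, if an initial sentence is true then the system
is solvable.

\begin{algo}[Main algorithm]\label{algo}
All sentences and certificates below are restricted to the polynomial sizes
obtained in Sections \ref{s:ind} and \ref{s:bul}. A failed check stops the branch.
\begin{enumerate}
\item Guess an initial sentence $E$.
\item If $E$ has no variables, run Test 1 on each of its equations, and accept if
all succeed.
\item Otherwise guess a sentence $E'$ and a certificate for $E'\Rightarrow E$,
and check it. Replace $E$ by $E'$, renumber the symbols, and return to step 2.
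\end{enumerate}
\end{algo}

\begin{lem}
Algorithm~\ref{algo} has an accepting run if and only if the system is solvable.
\end{lem}

\begin{proof}
A sentence accepted in step 2 is true. By Lemma~\ref{l:sound}, so is the initial
sentence of that run.

Conversely, take a solution and the sentences $E_i$ of Section~\ref{s:ind}. At
stage $0$, choose as base points the $p_j$ and the points $v_j$ of
Section~\ref{s:can}. The paths $C_j$ and $P(1,s)$ are small. A trail of $P(1,x)$
extends to a chain from $1$ to $x$, by its end conditions and \eqref{e:str}. So
$E_0$ is initial. Proposition~\ref{p:small} supplies the certificates. The last
sentence has no variables, and its equations pass Test 1 by Lemma~\ref{l:spell}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{A} and \ref{B}]
Algorithm~\ref{algo} uses space $N^{O(1)}$. By Savitch's theorem, so does a
deterministic algorithm. Without constraints $N=n$. For a fixed presentation and
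unary $\lambda$, the number $N$ is bounded by a polynomial in $n$. In every case
$\log N=n^{O(1)}$.
\end{proof}

\section{Lower bounds}\label{s:low}

\subsection{A family of virtually free groups}

Let $I$ be a finite set and $\mathcal F$ a finite family of partial injections of
$I$. Define
\[V=\bigl\langle\, e_i\ (i\in I),\ t_f\ (f\in\mathcal F)\ \bigm|\
e_i^2,\ [e_i,e_j],\ t_f^{-1}e_it_f=e_{f(i)}\ \ (i\in\operatorname{dom}f)\,\bigr\rangle .\]
This is a multiple HNN extension of $W=(\mathbb Z/2)^I$, hence virtually free.

\begin{lem}\label{l:V}
This presentation is hyperbolic with $\delta=O(|I|^2)$.
\end{lem}

\begin{proof}
Read a trivial word from left to right, keeping its prefix Britton-reduced, with
each $W$-syllable a sorted product of distinct generators. Inserting an $e_i$
uses $O(|I|)$ relators. Cancelling two stable letters and merging the adjacent
syllables uses $O(|I|^2)$. This bounds the area.

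The Cayley graph maps onto the Bass--Serre tree by collapsing the cosets of $W$,
which have diameter $|I|$. A geodesic that leaves a coset and returns to it does
so within $|I|$ steps. So each vertex of a side of a geodesic triangle is within
$|I|$ of a coset lying over the corresponding geodesic of the tree. That coset
meets one of the other two sides. Triangles are thus $O(|I|)$-slim, hence
$O(|I|)$-thin \cite[III.H.1.17]{BH}.
\end{proof}

\subsection{One conjugacy equation}

We prove the hardness in Theorem~\ref{A}, encoding a computation by partial
injections in the spirit of \cite{BMMW}. Fix a deterministic linear space machine
for a \PSPACE-complete language, having for each tape length a single accepting
configuration, from which no move is possible. Write configurations as words of
length $k$ over an alphabet $\Gamma$, so that moves are rules $ab\to cd$ with one
head symbol on each side.

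Take $I=\{1,\dots,k\}\times\Gamma$. For each rule and each position $j<k$, put in
$\mathcal F$ the partial injection that sends $(j,a)$ to $(j,c)$ and $(j+1,b)$ to
$(j+1,d)$, and fixes all pairs at positions other than $j,j+1$. Encode a
configuration $u$ by $e_u=\prod_je_{(j,u_j)}$.

As $W$ is abelian, Britton's lemma shows that $e_u$ and $e_v$ are conjugate in
$V$ exactly when $u$ and $v$ are joined by moves and inverse moves. If $v$ is the
accepting configuration, determinism makes this equivalent to acceptance from
$u$. By Lemma~\ref{l:V}, this is a polynomial time reduction. \qed

\subsection{Constraints in a fixed group}

A non-elementary hyperbolic group contains a quasi-isometrically embedded free
subgroup $\langle u,v\rangle$ of rank two. An automaton over $\{u,v\}$ gives a
$\lambda$-embedded automaton over $S^{\pm1}$, with $\lambda$ depending only on
the chosen words $u,v$. Imposing several such constraints on one unknown asks
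whether finitely many automata accept a common word. This is \PSPACE-hard
\cite{Ko}, which completes the proof of Theorem~\ref{B}(1). \qed

\subsection{Constraints in a variable group}

The following corridor tiling problem is \EXPSPACE-complete \cite{vEB}. We are
given a set $\Theta$ of tiles with horizontal and vertical compatibility
relations, a first tile, a last tile, and $k$ in unary. We ask whether some
rectangle of width $2^k$ can be tiled with the prescribed first and last tiles.

Take $I=\{1,\dots,2k\}$. For $i\in I$, take a stable letter $t_i$ for the
identity of $I\setminus\{i\}$. Take also a stable letter for the identity of $I$
for each element of $\Theta\cup\{\#\}$. The stable letters generate a free
retract $F$ of $V$. Let $F^+$ be the set of its positive words.

Consider a word in the $e_i$ and in positive stable letters. Think of the product
of the $e_i$ read so far as a register of $2k$ bits. By Britton's lemma, the word
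represents an element of $F^+$ if and only if bit $i$ is zero at each occurrence
of $t_i$ and the register is zero at the end. That element is then the sequence
of stable letters.

In particular, reading $e_i^{b}t_ie_i^{b'}$ demands that bit $i$ be $b$, and sets
it to $b'$. Regard the register as two interleaved $k$-bit counters $c$ and $j$,
with least significant bits first. During one \emph{scan}, whose stable letters
spell $\theta=t_1\cdots t_{2k}$, an automaton with $O(k)$ states can compare the
counters, test them for zero, and increment either of them modulo $2^k$.

Let $\mathcal Y=\#\theta(\Theta\theta)^+\subset F^+$. We define $\calr\subset V$
by an automaton whose stable letters spell a non-empty sequence of words of
$\mathcal Y$. It increments $c$ after each $\#$ and $j$ after each tile, so that
$j$ records the column. In each word of the sequence, it checks the first and
last tiles, the horizontal conditions, and that $j$ ends at zero. It also checks
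the vertical conditions in column $c$, by remembering the last tile seen in that
column. This automaton has polynomial size. It is $3$-embedded, since at least a
third of the letters of an accepted word survive in $F$.

The register must end at zero, so $c$ takes every value. Thus a word
$y\in\mathcal Y$ has a positive power in $\calr$ if and only if it lists the rows
of a tiling. Now consider the system
\[xy=yx,\qquad x\in F^+,\quad x\in\calr,\quad y\in\mathcal Y .\]
As $y$ contains a single $\#$, it is not a proper power in $F$, so $x$ must be a
positive power of $y$. The system is therefore solvable if and only if a tiling
exists. With Lemma~\ref{l:V}, this completes the proof of Theorem~\ref{B}(2).
\qed

\end{document}
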